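# On the ordinal of Π_N-Collection: short proofs of three equalities and a refutation of the fourth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arai's *An ordinal analysis of $\Pi_N$-Collection* asserts that four proof-theoretic ordinals coincide and equal the order type $\psi_\Omega(\varepsilon_{\mathbb I_N+1})$ of an explicit notation system. We give a short proof that the four ordinals coincide, and we show that the last equality fails for every $N\ge1$. As printed, the order on the notations has a cycle. Correcting this defect does not help. A short well-ordering proof in $\Pi^1_2\text{-CA}_0$, uniform in $N$, shows that every corrected system, in a sense made precise below, is too small.

## 1. Introduction

Let $N\ge1$, and let $T_N$ be $\mathsf{KP}\omega+\Pi_N$-Collection, with the full foundation scheme. For a theory $T$, let $|T|$ be the supremum of the types of its provable computable well-orders. Let $|T_N|_{\Sigma_1^\Omega}$ be the least $\alpha$ such that $L_\alpha\models\theta$ for every $\Sigma_1$ sentence $\theta$ with $T_N\vdash\theta^{L_\Omega}$, where $\Omega=\omega_1^{CK}$.

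The main theorem of Arai [A, Theorem 1.3] states that

$$|\Delta^1_{N+2}\text{-CA+BI}|=|\Sigma^1_{N+2}\text{-AC+BI}|=|\Sigma^1_{N+2}\text{-DC+BI}|=|T_N|_{\Sigma_1^\Omega}=\psi_\Omega(\varepsilon_{\mathbb I_N+1}).\tag{$*$}$$

The last expression is defined there as the order type of $OT(\mathbb I_N)\cap\Omega$, for a notation system $OT(\mathbb I_N)$.

I set out to simplify the proof of $(*)$. **It cannot be proved at full strength, because its last equality is false.** This paper proves the following instead.

**Theorem A.** The first three equalities of $(*)$ hold.

**Theorem B.** For every $N$, the relation $<$ on $OT(\mathbb I_N)\cap\Omega$, as defined in [A], has a cycle of length three. So it has no order type.

The cycle comes from an auxiliary comparison of finite functions, which one might hope to repair. Section 5 defines a *correction* of $OT(\mathbb I_N)$. A correction may change the treatment of finite functions freely, provided that certain elementary lemmas of [A] then hold.

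**Theorem C.** There is an ordinal $\lambda<|\Pi^1_2\text{-CA}_0|$ such that, for every $N$, every correction of $OT(\mathbb I_N)$ is a well-order of type at most $\lambda$. Hence, for every correction,

$$\psi_\Omega(\varepsilon_{\mathbb I_N+1})\le\lambda<|\Pi^1_2\text{-CA}_0|\le|T_N|_{\Sigma_1^\Omega}.$$

So the lower bound claimed in [A] holds for corrected systems, and the upper bound fails. The value claimed for full second order arithmetic [A, Theorem 1.4] fails as well, since $\lambda$ does not depend on $N$.

The cause is one side condition, (13) in Definition 3.31(6) of [A]. It confines the Mahlo degrees along a chain of collapses to a hull whose parameter is fixed at the top of the chain. Theorem C says nothing about systems that drop this condition. I do not construct a correction, nor a notation system for the true ordinal of $T_N$.

**Previous work.** Rathjen [R1] analysed parameter-free $\Pi^1_2$-comprehension. The only argument for $(*)$ that I know is Arai's, and I know of no earlier refutation. He obtains the first two equalities from standard conservation results, as we do. He obtains the other two from a cut elimination and a well-ordering proof that uses $N+1$ levels of distinguished sets and $\Sigma^1_{N+2}$-DC.

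Our well-ordering proof descends from Buchholz's distinguished sets [Bu]. It also draws on Arai's use of non-monotone inductive definitions [A1] and of $\Sigma^1_2$-comprehension to form a maximal distinguished set [A2]. Lemma 6.1 is a form of provable $\Sigma^1_1$-boundedness; compare [W].

**What is new.** Theorems B and C are new, as is the general well-ordering theorem behind C (Theorem 4.1). Theorem A is assembled from standard facts and needs no ordinal notations.

References to [A] follow the revised arXiv text, with source file `piN_Collection_arxiv_v3`. We write $I$ for $\mathbb I_N$. For a set $X$, the notation $X<t$ means that every element of $X$ is below $t$, and $X\cap t=\{x\in X:x<t\}$.

## 2. The printed order has a cycle

The terms $\psi_\pi^f(a)$ of [A] carry a function $f$ of finite support. For finite $d$, let $\tilde\theta_d$ be the $d$-th iterate of $\xi\mapsto I^\xi$. A *segment* of an ordinal is an initial sum of its base-$I$ normal form, and $tl$ denotes the last power of $I$ in that form.

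Definition 3.25 of [A] reads as follows. Let $c\ge b$ be least with $f(c)\ne g(c)$. Then $f<^b_{lx}g$ if one of these conditions holds.

1. $f(c)<g(c)$. With $\mu$ the shortest segment of $g(c)$ above $f(c)$, every $c+d>c$ in the support of $f$ with $tl(\mu)\le\tilde\theta_d(f(c+d))$ satisfies $f<^{c+d}_{lx}g$.
2. $f(c)>g(c)$. With $\nu$ the shortest segment of $f(c)$ above $g(c)$, some $c+d>c$ in the support of $g$ satisfies $tl(\nu)\le\tilde\theta_d(g(c+d))$ and $f<^{c+d}_{lx}g$.

**Proof of Theorem B.** Put

$$g=\{2\mapsto I^2,\ 3\mapsto1\},\qquad f=\{1\mapsto I^{I^2+1}\},\qquad h=\{2\mapsto I^2+1\}.$$

All three are irreducible in the sense of [A, Definition 3.24]. For $g$ this says that $I^2>I$.

- $g<^0_{lx}f$ by condition 1 with $c=1$. Indeed, $I^{I^2+1}$ exceeds both $\tilde\theta_1(g(2))=I^{I^2}$ and $\tilde\theta_2(g(3))=I^I$.
- $f<^0_{lx}h$ by condition 2 with $c=d=1$. Indeed, $tl(f(1))=\tilde\theta_1(h(2))$, and $f<^2_{lx}h$ by condition 1.
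- $h<^0_{lx}g$ by condition 2 with $c=2$ and $d=1$. Indeed, $tl(I^2+1)=1\le\tilde\theta_1(g(3))$, and $h<^3_{lx}g$ by condition 1.

It remains to realize this cycle by terms. Let $S=0^{\dagger1}$ and $\xi=\tilde\theta_3(1)=I^{I^I}$. For $x\in\{f,g,h\}$ put

$$\rho=\psi_S^{\{4\mapsto1\}}(1),\qquad\pi=\psi_\rho^{\{1\mapsto\xi\}}(2),\qquad u_x=\psi_\pi^x(3),\qquad v_x=\psi_\Omega(u_x).$$

We check Definition 3.31 of [A]. The sets $K_\delta(\cdot)$ used there collect arguments of $\psi$-subterms. They are empty for $S$ and for all entries of the functions above. For $\rho$, $\pi$ and $u_x$ they are contained in $\{1\}$, $\{1,2\}$ and $\{1,2,3\}$ respectively. So all hull conditions hold.

Clause 5 admits $\rho$. Clause 6 with $(d,c)=(1,4)$ admits $\pi$, since $\xi<\tilde\theta_3(1)\cdot\omega$. Clause 6 with $(d,c)=(0,1)$ admits $u_x$, provided that $x<^1_I\xi$. By [A, Definition 3.4(2)], this amounts to the true inequalities

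$$f(1)<\xi,\qquad h(2)<I^I,\qquad g(2)<I^I,\qquad g(3)<I.$$

Clause 3 admits $v_x$.

Now Definition 3.35(5e) gives $u_g<u_f<u_h<u_g$. Definition 3.35(5b) then gives $v_g<v_f<v_h<v_g$, all below $\Omega$. ∎

## 3. Tame systems

Sections 3 and 4 are independent of [A].

Let $A$ be a countable linear order, whose elements we call *atoms*. Add an element $I$ above $A$. Let $A^*$ be the usual ordered set of normal-form terms built by $+$ and the Veblen function $\varphi$ from $0$ and the elements of $A\cup\{I\}$, the latter being treated as strongly critical.

Write $\operatorname{at}(x)$ for the finite set of atoms in $x\in A^*$. For $X\subseteq A$, put $X^*=\{x:\operatorname{at}(x)\subseteq X\}$.

**Fact 3.1.** $\Pi^1_1\text{-CA}_0$ proves that $X^*$ is well-ordered whenever $X$ is.

Indeed, $X^*$ is the order $\Gamma_{X+1}$. Rathjen [R2] shows that $X\mapsto\Gamma_X$ preserves well-orders if every set lies in a countable coded $\omega$-model of $\mathrm{ATR}_0$. That hypothesis is provable in $\Pi^1_1\text{-CA}_0$ [S, §VII.2].

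Suppose that each atom $t$ has a *length* in $\mathbb N$, a finite set $P(t)$ of shorter atoms called its *parts*, and a finite set $k(t)\subseteq A^*$. For $\delta\in A$, define by recursion on length

$$E_\delta(t)=\begin{cases}\{t\}&t<\delta,\\E_\delta(P(t))&t\ge\delta,\end{cases}\qquad K_\delta(t)=\begin{cases}\emptyset&t<\delta,\\k(t)\cup K_\delta(P(t))&t\ge\delta.\end{cases}$$

On sets, these operations act by union. The *hull* and the *support* are

$$C_a(\delta)=\{t\in A:K_\delta(t)<a\},\qquad\operatorname{sp}(t)=E_t(t)=E_t(P(t)).$$

The elements of $\operatorname{sp}(t)$ are smaller and shorter than $t$. A set $Y$ is *closed* if $\operatorname{sp}(t)\subseteq Y$ for all $t\in Y$. Let $\operatorname{cl}(Y)$ be the least closed superset of $Y$.

**Definition 3.2.** Such a system is *tame* if its atoms are partitioned into successors, collapses and copies, as follows.

*Successors.* A successor $s$ has $k(s)=\emptyset$ and $P(s)<s$.

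- **(S)** The successors fall into finitely many classes. If $s<s'$ lie in the same class, then $s\le q$ for some $q\in P(s')$.

*Collapses.* A collapse $\alpha$ has an *index* $\pi(\alpha)\in P(\alpha)\cup\{I\}$, which lies above $\alpha$ and is not a copy. It has an *argument* $a(\alpha)$ and a *rank* $o(\alpha)$, both in $P(\alpha)^*$, and $k(\alpha)=\{a(\alpha)\}$.

The sequence $\alpha,\pi(\alpha),\pi^2(\alpha),\dots$ reaches a non-collapse, because lengths decrease. The collapses in it form the *index chain* of $\alpha$. The argument of the last of them is the *threshold* $p(\alpha)$.

With $a=a(\alpha)$, we require:

- **(C1)** $P(\alpha)\subseteq C_a(\alpha)$, and $C_a(\alpha)\cap\pi(\alpha)<\alpha$.
- **(C2)** If a collapse $\beta<\alpha$ has the same index and argument as $\alpha$, and $P(\alpha)\subseteq C_a(\beta)$, then $o(\beta)<o(\alpha)$.
- **(C3)** If $\pi(\alpha)$ is a collapse, then $o(\alpha)<o(\pi(\alpha))$.
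- **(C4)** $\operatorname{at}(o(\alpha))\subseteq C_{p(\alpha)}(\alpha)$.

*Copies.* A copy $t$ has a *root* $\rho\in P(t)$, which is a collapse, and an *original* $\gamma\in A\cup\{I\}$.

- **(M1)** $P(t)\le\rho<t$. Every atom strictly between $\rho$ and $t$ is a copy with root $\rho$ and with original below $\gamma$.
- **(M2)** If $\gamma\ne I$, then $\gamma\in C_{p(\rho)}(\rho)$ and $E_\rho(\gamma)\subseteq\operatorname{cl}(P(t))$.

Tameness is an arithmetical property of a code for all these data. For successors and copies, $\operatorname{sp}(t)=P(t)$.

**Lemma 3.3.** The following hold in a tame system. Parts (a) and (b) do not use tameness.

(a) Let $\delta\le\varepsilon$. Then $E_\delta(t)=E_\delta(E_\varepsilon(t))$ and $K_\delta(t)=K_\varepsilon(t)\cup K_\delta(E_\varepsilon(t))$. In particular, $C_a(\delta)\subseteq C_a(\varepsilon)$. If also $E_\varepsilon(t)<\delta$, then $E_\delta(t)=E_\varepsilon(t)$ and $K_\delta(t)=K_\varepsilon(t)$.

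(b) If $Y$ is closed, then $E_\delta(Y)\subseteq Y$.

(c) If $\alpha$ is a collapse with index $\pi\ne I$, then $\operatorname{sp}(\pi)\subseteq\operatorname{sp}(\alpha)$.

(d) $p(\alpha)\le a(\alpha)$ for every collapse $\alpha$.

*Proof.* (a) Use induction on length. The identities are trivial for $t<\varepsilon$. For $t\ge\varepsilon$, both recursions pass to $P(t)$.

(b) For $t\in Y$ with $t\ge\delta$, part (a) gives $E_\delta(t)=E_\delta(\operatorname{sp}(t))$. Use induction on length.

(c) Let $u\in\operatorname{sp}(\pi)$. By (a) and (C1), $K_\alpha(u)\subseteq K_\alpha(\pi)<a(\alpha)$. Since $u<\pi$, (C1) gives $u<\alpha$. By (a), $\operatorname{sp}(\pi)=E_\alpha(\pi)\subseteq\operatorname{sp}(\alpha)$.

(d) If $\pi(\alpha)$ is a collapse, its argument lies in $K_\alpha(P(\alpha))$ and so is below $a(\alpha)$. Iterate along the index chain. ∎

## 4. The well-ordering proof

**Theorem 4.1.** $\Pi^1_2\text{-CA}_0$ proves that $A$ and $A^*$ are well-ordered for every tame system.

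We list atoms in increasing order by a fixed rule, for as long as possible. We then show that no atom was skipped.

### The construction

Let $X\subseteq A$.

- An atom $t$ is *available* over $X$ if $X<t$ and $\operatorname{sp}(t)\subseteq X$.
- An atom $\beta$ *blocks* $t$ if $\beta<t$ and $\beta$ is either a successor or a collapse with $t<\pi(\beta)$.
- A *candidate* over $X$ is an available non-copy that no available atom blocks.

Define $\operatorname{nx}(X)$ by the first of these rules that applies.

1. If the available atoms have a least element, take it.
2. If the candidates have a least element, take it.
3. If there is a candidate, take the one with the smallest numerical code.

Otherwise $\operatorname{nx}(X)$ is undefined. This definition is arithmetical.

A *run* is a well-ordered set $X\subseteq A$ such that $x=\operatorname{nx}(X\cap x)$ for all $x\in X$.

Of two runs $X\ne Y$, one is an initial segment of the other. To see this, let $x$ be the least element of their symmetric difference, say $x\in X$, and put $Z=X\cap x=Y\cap x$. If $Y\ne Z$, the least element of $Y\setminus Z$ is $\operatorname{nx}(Z)=x$, which is impossible.

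Let $W$ be the union of all runs. It exists by $\Sigma^1_2$-comprehension, and by the preceding paragraph it is a run. So $W$ is well-ordered and closed. By Fact 3.1, $W^*$ is well-ordered. All inductions below are arithmetical in $W$ and the system.

**Lemma 4.2.** Let $P(t)\subseteq W$ and $X=W\cap t$. Then $t$ is available over $X$. If $\operatorname{nx}(X)$ is defined and is at most $t$, then $t\in W$.

*Proof.* Availability follows from Lemma 3.3(b). Suppose that $\operatorname{nx}(X)$ is defined. The initial segment $X$ is a run, and hence so is $X\cup\{\operatorname{nx}(X)\}$. Thus $\operatorname{nx}(X)\in W\setminus X$, which gives $\operatorname{nx}(X)\ge t$. ∎

**Lemma 4.3.** Let $\gamma$ be a candidate over $X$, and let $\beta<\gamma$ be an available non-copy. Then $\beta$ is a collapse, and $\gamma=\pi^m(\beta)$ for some $m\ge1$.

*Proof.* Since $\beta$ does not block $\gamma$, it is a collapse with $\pi(\beta)\le\gamma$. The atom $\pi(\beta)$ is a shorter non-copy, and it is available by Lemma 3.3(c). Either it equals $\gamma$, or induction on length applies. ∎

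### No atom is skipped

**Lemma 4.4.** If $s$ is a successor and $P(s)\subseteq W$, then $s\in W$.

*Proof.* Work over $X=W\cap s$. By (S), each class contains at most one available successor. So there is a least available successor $s'$, and $s'\le s$.

Suppose that an available collapse $\beta$ blocks $s'$. Since $P(s')\subseteq X<\beta$, we have $K_\beta(s')=\emptyset$. As $s'<\pi(\beta)$, (C1) gives $s'<\beta$, a contradiction.

Thus $s'$ is a candidate, and it blocks every larger atom. Whichever rule applies, $\operatorname{nx}(X)\le s'\le s$. Apply Lemma 4.2. ∎

**Lemma 4.5.** For every $a\in W^*$ the following hold.

- (i)$_a$ If $\delta$ is not a copy, $t\in C_a(\delta)$ and $E_\delta(t)\subseteq W$, then $t\in W$.
- (ii)$_a$ If $t$ is a copy whose root has threshold $a$, and $P(t)\subseteq W$, then $t\in W$.
- (iii)$_a$ If $\alpha$ is a collapse with argument $a$, and $P(\alpha)\subseteq W$, then $\alpha\in W$.

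*Proof.* We use induction on $a\in W^*$.

**Proof of (i)$_a$.** Use a side induction on the length of $t$. If $t<\delta$, then $t\in E_\delta(t)\subseteq W$. Let $t\ge\delta$. The parts of $t$ satisfy the same hypotheses, so $P(t)\subseteq W$.

If $t$ is a successor, apply Lemma 4.4. If $t$ is a collapse, its argument $b$ lies in $W^*$ and is below $a$, so (iii)$_b$ applies.

Suppose that $t$ is a copy with root $\rho$. By (M1), $\delta\le\rho$. Hence the recursions defining $K_\delta(t)$ and $E_\delta(t)$ pass through the whole index chain of $\rho$. Let $\rho'$ be its last member, and put $b=a(\rho')=p(\rho)$. Then $b\in K_\delta(t)$, so $b<a$. The side induction hypothesis gives $P(\rho')\subseteq W$, so $b\in W^*$. Now (ii)$_b$ applies.

**Proof of (ii)$_a$.** Let $\rho$ be the root of $t$, and work over $X=W\cap t$. Let $u\le t$ be available. Since $\rho\in X<u$, (M1) shows that $u$ is a copy with root $\rho$. Also $P(u)\subseteq W$, and $W$ is closed. By (M2) and (i)$_a$, the original of $u$ lies in $W\cup\{I\}$.

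By (M1), passing to originals embeds the available atoms $u\le t$ into the well-order $W\cup\{I\}$. So there is a least available atom, and $\operatorname{nx}(X)\le t$. Apply Lemma 4.2.

**Proof of (iii)$_a$.** Use a side induction on $o(\alpha)\in W^*$. Put $\pi=\pi(\alpha)$, and work over $X=W\cap\alpha$.

*First, $\alpha$ is a candidate.* Suppose that an available $\beta$ blocks $\alpha$. Since $X<\beta<\alpha$, we have $\beta\notin W$. By Lemma 4.4, $\beta$ is not a successor. So it is a collapse, with an argument $b$ and an index $\sigma>\alpha$.

We have $\operatorname{sp}(\alpha)\subseteq X<\beta$. So (C1) and Lemma 3.3(a) give

$$P(\alpha)\subseteq C_a(\beta).\tag{1}$$

If $a<b$, then (1) gives $\alpha\in C_b(\beta)\cap\sigma$, which contradicts (C1) for $\beta$. Hence $b\le a$, and so

$$P(\beta)\subseteq C_a(\beta)\subseteq C_a(\alpha).\tag{2}$$

As $\operatorname{sp}(\beta)\subseteq W$, part (i)$_a$ yields $P(\beta)\subseteq W$. In particular $b\in W^*$. If $b<a$, then (iii)$_b$ gives $\beta\in W$. Hence $b=a$.

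If $\pi<\sigma$, then (1) and (C1) give $\pi<\beta$. If $\sigma<\pi$, then (2) and (C1) give $\sigma<\alpha$. Both conclusions are false, so $\sigma=\pi$.

Now (1) and (C2) give $o(\beta)<o(\alpha)$. The side induction hypothesis gives $\beta\in W$, a contradiction.

*Second, there is a least candidate.* Let $\beta\le\alpha$ be a candidate. By Lemma 4.3, $\beta$ is a collapse whose index chain contains $\alpha$. Therefore

$$p(\beta)=p(\alpha)\le a.$$

By (C4), $\operatorname{at}(o(\beta))\subseteq P(\beta)\cap C_a(\beta)$. As $\operatorname{sp}(\beta)\subseteq W$, part (i)$_a$ gives $o(\beta)\in W^*$.

If $\beta<\beta'\le\alpha$ are candidates, then Lemma 4.3 and (C3) give $o(\beta)<o(\beta')$. So $o$ embeds the candidates $\le\alpha$ into the well-order $W^*$, and there is a least one.

It follows that $\operatorname{nx}(X)\le\alpha$. Apply Lemma 4.2. ∎

**Proof of Theorem 4.1.** We show that $t\in W$ by induction on the length of $t$. By the induction hypothesis, $P(t)\subseteq W$. The argument of a collapse $t$, and the threshold of the root of a copy $t$, are built from atoms shorter than $t$. So they lie in $W^*$, and Lemma 4.4 or 4.5 gives $t\in W$. Thus $A=W$ and $A^*=W^*$. ∎

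## 5. Corrections of $OT(\mathbb I_N)$ are tame

Numbered definitions in this section are those of [A].

The terms of $OT(\mathbb I_N)$ are built by $+$ and $\varphi$ from $0$, $I$ and three kinds of strongly critical terms below $I$.

- **Successors:** $\Omega$ and the successor stable terms $T^{\dagger i}$, where $1\le i\le N$.
- **Collapses:** the terms $\psi_\Omega(a)$, $\psi_I(a)$ and $\psi_\pi^f(a)$ of Definition 3.31(3)–(6). One writes $\rho\prec S$ if $S$ is reached from $\rho$ by repeatedly taking indices.
- **Copies:** the terms $\gamma[\rho/S]$, where $S$ is successor stable, $\rho\prec S$, and $\gamma\in M_\rho$ is strongly critical and above $S$. Nested substitutions also have this form, and $\rho,\gamma$ are unique; see the remarks after Definitions 3.34 and 3.45.

If the index chain of $\rho$ ends in $\psi_S^g(b)$, then Definition 3.30 puts

$$\mathtt p_0(\rho)=b,\qquad M_\rho=C_b(\rho).$$

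Let $\operatorname{fld}(f)$ consist of the support points of $f$ and their values. When $\pi$ is a collapse, the term $\alpha=\psi^f_\pi(a)$ is admitted only if

$$\operatorname{fld}(f)\subseteq M_\alpha.\tag{3}$$

This is part of condition (13) of [A].

### What counts as a correction

A *correction* of $OT(\mathbb I_N)$ keeps Definitions 3.30, 3.31, 3.33 and 3.35, including (3), the usual rules for $+$ and $\varphi$, and the rule $\psi^f_\pi(a)<\pi$. It supplies their omitted cases; for example, $0$ must be allowed as the base of a dagger term in Definition 3.35.

It may freely change three auxiliary notions: which finite functions are admitted, the step relation between functions in Definition 3.31(6), and $<_{lx}$. The result must have the following properties, all asserted in [A].

- **(R1)** The relation $<$ is a linear order [A, Lemma 3.37].
- **(R2)** The substitution $\gamma\mapsto\gamma[\rho/S]$ is an order isomorphism from $M_\rho$ onto an initial segment of the terms [A, Lemma 3.42]. As in Definition 3.33, it acts recursively, replaces $S$ by $\rho$, and leaves the other maximal subterms $\le S$ in place. Its value contains $\rho$ when $\gamma\ge S$.
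- **(R3)** Each function $f$ has a rank $o(f)$, which is a Veblen term in $I$ and the atoms of $\operatorname{fld}(f)$. We have $o(g)<o(f)$ if $g<^0_{lx}f$, or if $g$ is obtained from $f$ by a step [A, Lemmas 6.2 and 6.3].

These properties specify what a repair has to achieve. By Theorem B, the printed definitions do not achieve it.

**Proposition 5.1.** The strongly critical terms below $I$ in any correction form a tame system $A$, and the correction is a suborder of $A^*$.

*Proof.* The second assertion is the treatment of $+$ and $\varphi$. For the first, let length be the number of symbols.

**The data.** Put $P(\Omega)=\emptyset$ and $P(T^{\dagger i})=\operatorname{at}(T)$.

The collapse $\psi^f_\pi(a)$ has index $\pi$, argument $a$ and rank $o(f)$. Its parts are the atoms of $\pi$, $a$ and $\operatorname{fld}(f)$. For $\pi\in\{\Omega,I\}$, take rank $0$. For $\alpha\prec S$, our threshold $p(\alpha)$ is $\mathtt p_0(\alpha)$.

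The copy $t=\gamma[\rho/S]$ has root $\rho$ and original $\gamma$. Follow the recursion for the $K$-sets of $t$ in Definition 3.33 until it reaches atoms $\le\rho$. Let $P(t)$ be the set of these atoms, and let $k(t)$ be the set of arguments collected on the way.

**(M1).** This follows from (R2).

Consequently, a non-copy $\delta$ is either at most $\rho$ or above all copies with root $\rho$. So for non-copies $\delta$, our $K_\delta$ and $C_a(\delta)$ agree on atoms with those of [A].

**(S).** Take one class for $\Omega$ and one for each $i$. Definition 3.35(2) says that $T^{\dagger i}<U^{\dagger i}$ if and only if $T^{\dagger i}\le U$.

**(M2).** We have $\gamma\in M_\rho=C_{p(\rho)}(\rho)$. Unfold $\gamma$ until atoms $\le S$ are reached. Those below $S$ lie in $M_\rho$, so by (R2) they are below $\rho$ and belong to $P(t)$. Moreover $E_\rho(S)\subseteq\operatorname{sp}(\rho)$, because $S$ is reached from $\rho$ along indices. Hence $E_\rho(\gamma)\subseteq\operatorname{cl}(P(t))$.

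**(C1).** Fix $\alpha=\psi_\pi^f(a)$. We first note:

$$\text{if $u$ is a successor or a copy, $P(u)<\alpha$ and $u<\pi$, then $u<\alpha$.}\tag{4}$$

For a copy this follows from (M1), and for $\Omega$ from Definition 3.35(1).

Let $u=T^{\dagger i}$. Then $\pi\ne\Omega$. If $\pi=I$, use clause (3a) of that definition. Otherwise $\alpha\prec U^{\dagger(j+1)}$ for some $U$ and $j$, and clause (4a) applies. It applies directly if $i\le j$. If $i>j$, it applies because $u<\pi\le U^{\dagger(j+1)}$ gives $u\le U$ by clause (2).

*The second half of (C1).* Suppose that $u\in C_a(\alpha)$ is a shortest atom with $\alpha\le u<\pi$. Then $P(u)\subseteq C_a(\alpha)$. If $u$ is a successor or a copy, minimality gives $P(u)<\alpha$, which contradicts (4). If $u$ is a collapse, its argument is below $a$, and Definition 3.35(5b) gives $u<\alpha$. This is again a contradiction.

*The first half of (C1).* For $\pi\in\{\Omega,I\}$, this is part of Definition 3.31. For other $\pi$, that definition gives $K_\pi(P(\alpha))<a$. We argue by induction on the length of $\alpha$.

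It suffices to show that the recursion for $K_\alpha(P(\alpha))$ meets no atom in $[\alpha,\pi)$. Otherwise, let $u$ be the least such atom. Then $\alpha<u$, since $u$ is shorter than $\alpha$, and $\operatorname{sp}(u)<\alpha$ by minimality.

By (4), $u$ is a collapse, say with index $\sigma$ and argument $c$. The induction hypothesis and Lemma 3.3(a) give $P(u)\subseteq C_c(\alpha)$. Minimality also gives $c\in K_u(P(\alpha))$. Each of the following cases yields the contradiction $u<\alpha$.

- If $c<a$, then $u\in C_a(\alpha)\cap\pi$, and the second half of (C1) applies.
- If $c>a$, use Definition 3.35(5c).
- If $c=a$ and $\sigma<\pi$, then $\sigma\in C_a(\alpha)\cap\pi$, so $u<\sigma<\alpha$.
- If $c=a$ and $\sigma>\pi$, then $\pi\notin C_a(u)$, by the second half of (C1) for $u$. Use clause (5d).
- If $c=a$ and $\sigma=\pi$, then $u$ is too long to occur in $a$ or $\pi$. So it is reached from $\operatorname{fld}(f)$, and $a\in K_u(\operatorname{fld}(f))$. Use clause (5f).

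**(C2).** Let $\beta=\psi_\pi^g(a)<\alpha=\psi_\pi^f(a)$. In Definition 3.35(5), only clauses (e) and (f) can apply. The hypothesis $P(\alpha)\subseteq C_a(\beta)$ excludes (f). So $g<^0_{lx}f$, and (R3) applies.

**(C3).** This is the other half of (R3).

**(C4).** If the index of $\alpha$ is a collapse, this follows from (3). Otherwise $p(\alpha)=a(\alpha)$, and it follows from (C1). ∎

## 6. Proofs of Theorems A and C

**Lemma 6.1.** Let $T\supseteq\mathrm{ACA}_0$ be a true theory of second order arithmetic. Let $\chi(R)$ be a $\Sigma^1_1$ formula with no other free variable. Suppose that $T$ proves that every $R$ with $\chi(R)$ is a well-order. Then some $\lambda<|T|$ bounds the types of all such $R$.

*Proof.* Write $\chi(R)$ in Kleene normal form $\exists h\,\forall n\,D(R{\restriction}n,h{\restriction}n)$. Let $U$ be the computable tree of triples $(r,h,d)$ of sequences of a common length $n$ such that:

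- $r$ is binary, and $D(r{\restriction}m,h{\restriction}m)$ holds for all $m\le n$;
- $r(\langle d_{i+1},d_i\rangle)=1$ whenever $i+1<n$ and $\langle d_{i+1},d_i\rangle<n$.

A path through $U$ gives an $R$ with $\chi(R)$ together with an infinite $R$-descending sequence. So $T$ proves that the Kleene–Brouwer order of $U$ is a well-order. Let $\lambda$ be its type. Adding a top element shows that $\lambda<|T|$.

If $h$ witnesses $\chi(R)$, then $d\mapsto(R{\restriction}|d|,h{\restriction}|d|,d)$ embeds the tree of finite $R$-descending sequences into $U$. The root of that tree has rank equal to the type of $R$. So this type is at most $\lambda$. ∎

We use the following standard facts.

- **(F1)** $\Sigma^1_{N+2}$-DC+BI contains $\Sigma^1_{N+2}$-AC+BI and is $\Pi^1_4$-conservative over $\Delta^1_{N+2}$-CA+BI [S, VII.5.13, VII.6.6, VII.6.16].
- **(F2)** In $\mathrm{ATR}_0$, well-founded trees interpret extensionality, pairing, union, infinity and $\Delta_0$-separation. This interpretation preserves second order statements and sends $\Pi_n$ formulas to $\Pi^1_{n+1}$ formulas. Conversely, in $\mathsf{KP}\omega$ with Axiom Beta, $\Sigma^1_{n+1}$ formulas are equivalent to $\Sigma_n$ formulas for $n\ge1$ [S, §VII.3].
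- **(F3)** $\mathsf{KP}+\Sigma_1$-separation proves Axiom Beta, that every well-founded relation has a collapsing function [Ba, §I.9]. The well-founded part of a model of $\mathsf{KP}$ is admissible [Ba, §II.8]. An admissible set that contains a well-order also contains its isomorphism onto an ordinal [Ba, §V.3]. The usual proofs of the last two statements go through in $T_N$.

**Proof of Theorem A.**

*Step 1: $T_N$ proves $\Delta^1_{N+2}$-CA+BI.* We obtain $\Sigma_n$-separation for $n\le N$ by induction on $n$. Given a $\Pi_{n-1}$ formula $\phi(x,y)$ and a set $a$, apply collection over $a$ to $\phi(x,y)\lor\forall z\,\neg\phi(x,z)$. This gives a set $b$ of witnesses. Separate the pairs in $a\times b$ that satisfy $\phi$, and project.

For $\Delta_{N+1}$-separation, collect witnesses for the two complementary $\Sigma_{N+1}$ formulas, then separate and project in the same way.

By (F3), Axiom Beta holds. So (F2) gives $\Delta^1_{N+2}$-CA, and the foundation scheme gives BI.

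*Step 2: $\Sigma^1_{N+2}$-AC+BI interprets $T_N$.* Use the tree interpretation of (F2). Foundation follows from BI. For $\Pi_N$-collection over a tree $a$, use $\Sigma^1_{N+2}$-AC to choose a witnessing tree for each immediate subtree of $a$. Join these trees under a new root.

Steps 1 and 2, together with (F1), give

$$|\Delta^1_{N+2}\text{-CA+BI}|\le|T_N|\le|\Sigma^1_{N+2}\text{-AC+BI}|\le|\Sigma^1_{N+2}\text{-DC+BI}|\le|\Delta^1_{N+2}\text{-CA+BI}|.$$

*Step 3: $|T_N|\le|T_N|_{\Sigma_1^\Omega}$.* Suppose that $T_N$ proves a computable order $\prec$ to be a well-order. Let $\theta$ be the $\Sigma_1$ sentence saying that $\prec$ is isomorphic to an ordinal. By (F3), $T_N\vdash\theta^{L_\Omega}$. Any $\alpha$ with $L_\alpha\models\theta$ exceeds the type of $\prec$.

*Step 4: $|T_N|_{\Sigma_1^\Omega}\le|T_N|$.* Suppose that $T_N\vdash\theta^{L_\Omega}$ for a $\Sigma_1$ sentence $\theta$. Let $\chi(R)$ be the following $\Sigma^1_1$ statement:

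> $R$ is a linear order that embeds into $\{\xi\in\mathrm{Ord}^M:M\models\neg\theta^{L_\xi}\}$ for some countable $\omega$-model $M$ of $\mathsf{KP}\omega$.

Argue in $T_N$. Let $\delta<\Omega$ be least with $L_\delta\models\theta$. For any such $M$, the collapsed well-founded part of $M$ is admissible and contains $\omega$. Hence it contains $\delta$ and $L_\delta$. By upward persistence of $\theta$ in $M$, the displayed set of ordinals is exactly $\delta$. So $\chi(R)$ implies that $R$ is a well-order.

Now argue outside $T_N$, which is true in the hereditarily countable sets. Taking $M=L_\Omega$ shows that $\chi$ holds of an order of type $\delta$. Lemma 6.1, applied to the second order consequences of $T_N$, gives $\delta<|T_N|$. Hence $L_{|T_N|}\models\theta$. ∎

**Proof of Theorem C.** Let $\chi(R)$ say that $R$ is the order $A^*$ of some tame system. This is a $\Sigma^1_1$ statement. By Theorem 4.1 and Lemma 6.1, a single $\lambda<|\Pi^1_2\text{-CA}_0|$ bounds the types of all these orders. By Proposition 5.1, it bounds every correction of every $OT(\mathbb I_N)$.

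Since $N\ge1$, the theory $\Delta^1_{N+2}$-CA+BI contains $\Pi^1_2\text{-CA}_0$. Theorem A therefore gives $|\Pi^1_2\text{-CA}_0|\le|T_N|_{\Sigma_1^\Omega}$. ∎

## 7. A faulty step in the upper-bound argument

Nothing above depends on this section. Theorem C implies that the cut elimination in [A] has a defect beyond the one in Theorem B. One faulty step is Claim 5.22, in Case 2.2 of the proof of Lemma 5.18, which removes a successor stable ordinal $S$.

The claim says that the translation $(\cdot)^{[S]}(\mathtt Q)$ of a side formula is unchanged when a new least ordinal $\sigma$ is added to $\mathtt Q(S)$. Let $\rho$ be the old least ordinal. Consider a side formula $D^{[\rho/S]}\not\equiv D$ whose cap is above $\rho$. Formulas of this shape are introduced when the stability axiom is derived, in Case 2 of Lemma 5.1 of [A].

By Definition 5.16(2a) of [A], this formula translates to $D^{[\rho/S]}$ before $\sigma$ is added, and to $D^{[\sigma/S]}$ afterwards. These formulas differ. So the sequents that are then combined by cuts need not have the same side formulas.

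## References

[A] T. Arai, *An ordinal analysis of $\Pi_N$-Collection*, arXiv:2311.12459.

[A1] T. Arai, *Wellfoundedness proofs by means of non-monotonic inductive definitions II: first order operators*, arXiv:1005.2007.

[A2] T. Arai, *Wellfoundedness proof with the maximal distinguished set*, Arch. Math. Logic 62 (2023), 333–357; arXiv:2211.08619.

[Ba] J. Barwise, *Admissible Sets and Structures*, Springer, 1975.

[Bu] W. Buchholz, *Normalfunktionen und konstruktive Systeme von Ordinalzahlen*, in: Proof Theory Symposion Kiel 1974, Lecture Notes in Math. 500, Springer, 1975, 4–25.

[R1] M. Rathjen, *An ordinal analysis of parameter free $\Pi^1_2$-comprehension*, Arch. Math. Logic 44 (2005), 263–362.

[R2] M. Rathjen, *$\omega$-models and well-ordering principles*, in: N. Tennant (ed.), Foundational Adventures, College Publications, 2014, 179–212.

[S] S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.

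[W] J. Walsh, *An incompleteness theorem via ordinal analysis*, arXiv:2109.09678.
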